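# The Momentum and Spin Asymmetries of Intrinsic Heavy Quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading power of the intrinsic heavy-quark and antiquark distributions of the nucleon is derived from QCD, at one loop and as a function of $x$, for the unpolarized, helicity and transversity cases. Three model-independent consequences follow. The quark/antiquark momentum asymmetry enters at order $1/m^2$, the same order as the intrinsic sea itself. The $x$-weighted helicity asymmetry vanishes at this order, contrary to the spin pattern of a pseudoscalar meson-baryon fluctuation. The transversity asymmetry enters already at order $1/m$ and is given in closed form by the $C$-odd three-gluon correlator known from single-spin asymmetries.

## 1 Introduction

It is still unsettled whether the heavy quarks of the nucleon sea are distributed like their antiquarks. The NNPDF Collaboration has reported evidence for nonperturbative charm and an indication that $c(x)\neq\bar c(x)$ [1], whereas the CTEQ-TEA group finds the data inconclusive [2]. Lattice QCD gives nonzero charm form factors, but a model is needed to convert them into $c(x)-\bar c(x)$ [3].

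The sea of a quark $Q$ of mass $m$ has two components. The "extrinsic" one is of leading twist, and its quark/antiquark asymmetry, which begins at three loops, has been calculated [4]. The "intrinsic" one [5] depends on multiparton correlations and is suppressed by powers of $1/m$. Ma and Brodsky [6] described it by the lightest meson-baryon fluctuations. For charm they obtained a small momentum asymmetry and a large spin asymmetry. Related models are found in Ref. [7], and a two-dimensional calculation in Ref. [8].

Much less has been derived from four-dimensional QCD. The operator approach and the $1/m^2$ scaling go back to Brodsky, Collins, Ellis, Gunion and Mueller [9]. Coefficients are known for the axial charge [10] and the momentum fraction [11], both of which add quarks and antiquarks. The vector and tensor currents subtract them, but their gluonic terms start only at $1/m^4$ and $1/m^3$ [11,12]. A matching of the entire distribution onto higher-twist correlators was proposed in Refs. [2,12]. To our knowledge it has not been carried out.

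In this paper we perform that matching at one loop, for all moments and all three spin structures. We identify the intrinsic sea with the power-suppressed part of the $\overline{\rm MS}$ distribution at $\mu=m$. The general result is Eq. (13), and the three asymmetries are treated in Eqs. (15), (19), (21) and (24). The known low moments are recovered as checks.

## 2 The heavy-mass expansion of intrinsic $Q\bar Q$ pairs

We use $D_\mu=\partial_\mu-igA_\mu$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, $\epsilon^{0123}=1$, $\hat a=\gamma\cdot a$, and
$$P_\mu=iD_\mu,\qquad G_{\mu\nu}=[P_\mu,P_\nu]=igF_{\mu\nu},\qquad \nabla_\mu X=[P_\mu,X].$$
The nucleon has momentum $p$ and mass $M_N$. Let $n^2=0$, $n\cdot p=1$, $\nu=-i\lambda$ and $\zeta=\nu n$. The operator $U=e^{\zeta\cdot P}$ translates a field by $z=\lambda n$ and supplies the Wilson line. The distributions are defined by
$$\langle \bar Q\,\Gamma U Q\rangle=2\nu\int_{-1}^{1}dx\,e^{\nu x}\,\{Q(x),\ \Delta Q(x),\ \delta Q(x)\},\qquad
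\Gamma=\{\hat\zeta,\ \hat\zeta\gamma_5,\ \hat\zeta\hat e\gamma_5\}.\tag{1}$$
The nucleon has positive helicity in the second case and transverse spin $S_\perp=-e$ in the third. The antiquark distributions are $\bar Q(x)=-Q(-x)$, $\Delta\bar Q(x)=\Delta Q(-x)$ and $\delta\bar Q(x)=-\delta Q(-x)$. The sign $\simeq$ denotes equality up to total derivatives, which have no forward matrix elements.

At one loop the heavy fields are contracted into the propagator $i(\hat P-m)^{-1}$ in the gluon field of the nucleon. We have
$$\hat P^2=P^2+E(G),\qquad E(G)=\tfrac12\gamma^\mu\gamma^\nu G_{\mu\nu}.$$
Write the diagonal position-space elements of $Ue^{T\hat P^2}$, $UP_\mu e^{T\hat P^2}$ and $Ue^{T\hat P^2}P_\mu$, defined by Wick rotation, as $i(4\pi T)^{-2}$ times $a$, $L_\mu$ and $R_\mu$. Since $\hat P$ commutes with $e^{T\hat P^2}$,
$$\bar Q\,\Gamma UQ\to-\int_0^\infty\frac{dT\,e^{-m^2T}}{(4\pi T)^2}\;{\rm Tr}\,\Gamma\Big[m\,a+\tfrac12\big(\gamma^\mu L_\mu+R_\mu\gamma^\mu\big)\Big].\tag{2}$$
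Here Tr runs over Dirac and color indices, and tr below runs over color only.

The term of order $T$ in the trace gives the extrinsic logarithm. The term of order $T^2$ gives the leading intrinsic contribution, with a factor $1/(16\pi^2m^2)$. It is ultraviolet finite, so four-dimensional algebra suffices. Each further order costs another factor $1/m^2$.

To obtain the $T^2$ term we combine the light-cone expansion in a background field [13] with the worldline representation [14]. In that representation the heat kernel is the free kernel times the ordered exponential of the gauge field and of $TE$, averaged over paths $uz+i\xi(u)$, $0\le u\le1$. The fluctuation $\xi$ is Gaussian and vanishes at both ends:
$$\langle\xi^\mu(u_1)\xi^\nu(u_2)\rangle=2Tg^{\mu\nu}b_{12},\qquad b_{12}=\min(u_1,u_2)-u_1u_2.\tag{3}$$
We shall also need
$$\dot b_{12}=\partial b_{12}/\partial u_2,\qquad w_i=u_i-\tfrac12,\qquad \varepsilon_{12}={\rm sign}(u_1-u_2).$$
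At equal arguments, $\langle\xi^\mu\dot\xi^\nu\rangle=-2Tg^{\mu\nu}w$.

On the strip $uz+it\xi(u)$, $0\le t\le1$, choose the gauge $A_t=0$, $A_u|_{t=0}=0$. Then $A_u|_{t=1}=\int_0^1dt\,F_{tu}$, which gives the exact formula
$$a=\Big\langle\mathcal P\exp\int_0^1du\,\mathcal V\Big\rangle,\qquad
\mathcal V=Te^{\xi\cdot\nabla}E+\int_0^1dt\,(\zeta+t\dot\xi)^\mu\xi^\nu\,e^{t\xi\cdot\nabla}G_{\mu\nu}.\tag{4}$$
The fields and their derivatives are evaluated at $uz$ and transported to the origin. The symbol $\mathcal P$ places larger $u$ to the left. Define
$$f_\mu=\zeta^\rho G_{\rho\mu},\qquad s_{\alpha\beta}=\tfrac12(\nabla_\alpha f_\beta+\nabla_\beta f_\alpha),\qquad J_\mu=\nabla^\alpha G_{\mu\alpha},$$
$$j=\zeta\cdot J,\qquad r_\mu=\nabla_\mu j+2\nabla^\alpha s_{\alpha\mu},\qquad \bar f_\mu=\int_0^1du\,f_\mu(u).$$
Note that $\zeta\cdot f=0$. The light quarks $\psi$ enter through the field equation $J_\mu=-g^2t^a\sum_\psi\bar\psi\gamma_\mu t^a\psi$. The vertices of $\mathcal V$ are
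$$\begin{aligned}
V_1&=\xi\cdot f, &V_2&=\tfrac12\xi^\alpha\xi^\beta s_{\alpha\beta}-\tfrac12\xi^\alpha\dot\xi^\beta G_{\alpha\beta},\\
W_k&=\frac{T}{k!}(\xi\cdot\nabla)^kE,\quad &V_3&=\tfrac16(\xi\cdot\nabla)^2\,\xi\cdot f-\tfrac13\xi^\alpha\dot\xi^\beta(\xi\cdot\nabla)G_{\alpha\beta}.
\end{aligned}\tag{5}$$
At our order the next vertex $V_4$ occurs only alone and drops out of the traces.

The quantities $L_\mu$ and $R_\mu$ are derivatives with respect to the ends of the path. They follow from Eq. (4) by the shifts $\xi\to\xi+u\eta$ and $\xi\to\xi+(u-1)\eta$, and differentiation in $\eta^\mu$ at $\eta=0$. The derivative of the free kernel is proportional to $\zeta_\mu$ and drops out because $\hat\zeta^2=0$. Thus $(L+R)/2$ is generated by the shift $\xi\to\xi+w\eta$, whose result we call $a_\eta$.

The identity $UP_\mu=(P_\mu+\bar f_\mu)U$ gives $L_\mu-R_\mu=\bar f_\mu a+\nabla_\mu a$. Also, $\zeta\cdot L=\nu\partial_\nu a$. The three traces in Eq. (2) therefore become
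$${\rm Tr}\big[\nu\partial_\nu a+\tfrac12\hat\zeta\gamma^\mu\bar f_\mu a\big],\qquad
-\tfrac12{\rm Tr}\Big[[\hat\zeta,\gamma^\mu]\gamma_5\frac{\partial a_\eta}{\partial\eta^\mu}\Big],\qquad
m\,{\rm Tr}\big[\hat\zeta\hat e\gamma_5a\big].\tag{6}$$

The Dirac algebra requires only
$$\begin{gathered}
\tfrac14{\rm tr}_{\rm Dirac}[\hat v\hat v'E(G)]=-v^\mu v'^\nu G_{\mu\nu},\qquad \gamma_5E(G)=E(\tilde G),\\
E(G_1)E(G_2)=-\tfrac12G_1^{\mu\nu}G_{2\mu\nu}+E(G_1\times G_2)+(\text{a multiple of }\gamma_5),
\end{gathered}\tag{7}$$
where
$$\tilde G_{\mu\nu}=\tfrac i2\epsilon_{\mu\nu\rho\sigma}G^{\rho\sigma},\qquad (G_1\times G_2)_{\mu\nu}=G_{1\mu}{}^{\alpha}G_{2\alpha\nu}-(\mu\leftrightarrow\nu).$$
The multiple of $\gamma_5$ contributes to none of the traces (6). We put $\tilde f_\mu=\zeta^\rho\tilde G_{\rho\mu}$, so that $\nabla\cdot\tilde f=0$ by the Bianchi identity.

It remains to apply Wick's theorem. A subscript $i$ on a field denotes the point $u_i$, and every $u_i$ is integrated from 0 to 1.

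The Dirac-scalar part of $a$ at order $T^2$ comes from $V_1^4$, $V_1^2V_2$, $V_2^2$, $W_0^2$ and $V_1V_3$. In that order,
$$\begin{aligned}
\mathcal S={\rm tr}\,\mathcal P\Big\{&\tfrac12b_{12}b_{34}(f_1\!\cdot\! f_2)(f_3\!\cdot\! f_4)+b_{12}b_{33}(f_1\!\cdot\! f_2)j_3
+2b_{13}f_1^\alpha f_2^\beta\big(b_{23}s_{3\alpha\beta}-\dot b_{23}G_{3\alpha\beta}\big)\\
&+\tfrac12b_{11}b_{22}\,j_1j_2+b_{12}^2\,s_1^{\alpha\beta}s_{2\alpha\beta}-\tfrac14G_1^{\alpha\beta}G_{2\alpha\beta}\\
&+\tfrac23b_{12}b_{22}\,f_1\!\cdot\! r_2+\tfrac43(w_2b_{12}+\dot b_{12}b_{22})\,f_1\!\cdot\! J_2\Big\}.
\end{aligned}\tag{8}$$
We have omitted the $GG$ part of $V_2^2$. Its weight is
$$\tfrac12(b\,\partial_1\partial_2b-\partial_1b\,\partial_2b)=\tfrac12b_{11}\delta(u_1-u_2),$$
so its forward matrix element is annihilated by $\nu\partial_\nu$.

The Dirac-tensor part of $a$ is $T^2E(B)$. It comes from $W_0V_1^2$, $W_0V_2$, $W_1V_1$, $W_0^2$ and $W_2$:
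$$B=\mathcal P\Big\{b_{12}(f_1\!\cdot\! f_2)G_3+b_{11}j_1G_2+2b_{12}f_1^\alpha\nabla_\alpha G_2+\tfrac12\varepsilon_{12}\,G_1\times G_2+b_{11}\nabla^2G_1\Big\}.\tag{9}$$
It enters the first and third traces of Eq. (6) through
$$\mathcal M=\zeta^\rho\,{\rm tr}\,\bar f^\mu B_{\rho\mu},\qquad \mathcal T=\zeta^\rho e^\mu\,{\rm tr}\,\tilde B_{\rho\mu}.\tag{10}$$

The axial trace needs the terms of order $T^2\eta$ with at least one $W$. Those with three or more fields are $W_0V_1^3$, $W_0V_1V_2$, $W_1V_1^2$ and $W_0^2V_1$. Those with two fields are $W_0V_3$, $W_1V_2$, $W_0W_1$ and $W_2V_1$. Contracting $\xi^\alpha(u_1)$ with the part of $V_2(u_2)$ linear in $\eta_\mu$ gives $T$ times
$$H_{12}^{\alpha\mu}=2w_2b_{12}\,s_2^{\alpha\mu}+(w_2\dot b_{12}-b_{12})\,G_2^{\alpha\mu}.$$
The sum, in the order listed, is
$$\begin{aligned}
\mathcal A={\rm tr}\,\mathcal P\Big\{&w_1b_{23}(f_1\!\cdot\!\tilde f_4)(f_2\!\cdot\! f_3)+w_1b_{22}(f_1\!\cdot\!\tilde f_3)j_2+f_{1\alpha}H_{12}^{\alpha\mu}\tilde f_{3\mu}\\
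&+2w_1b_{23}f_1^\mu f_2^\alpha\nabla_\alpha\tilde f_{3\mu}+\tfrac12w_3\varepsilon_{12}\,\zeta^\rho(\tilde G_1\times G_2)_{\rho\mu}f_3^\mu\\
&+\tilde f_1\!\cdot\!\big(\tfrac13w_2b_{22}\,r_2+\tfrac16J_2\big)+(\nabla_\alpha\tilde f_{1\mu})H_{12}^{\alpha\mu}+w_2\varepsilon_{12}\,\zeta^\rho(\tilde G_1\times\nabla^\mu G_2)_{\rho\mu}\\
&+w_1b_{22}\,f_1\!\cdot\!\nabla^2\tilde f_2+w_2b_{12}\,f_1^\alpha\nabla_\mu\nabla_\alpha\tilde f_2^\mu\Big\}.
\end{aligned}\tag{11}$$

The intrinsic parts of the three operators are then
$$\bar Q\hat\zeta UQ\simeq-\frac{\nu\partial_\nu\mathcal S-\frac12\mathcal M}{4\pi^2m^2},\qquad
\bar Q\hat\zeta\gamma_5UQ\simeq-\frac{\mathcal A}{4\pi^2m^2},\qquad
\bar Q\hat\zeta\hat e\gamma_5UQ\simeq\frac{\mathcal T}{4\pi^2m}.\tag{12}$$

To pass to $x$ space, consider one ordered term, with $k$ fields, weight $\omega(u)$ and $\ell$ explicit factors of $\zeta$. Its light-parton correlator $\Phi$ is defined by
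$$\langle{\rm tr}\,X_1\cdots X_k\rangle=2\nu^\ell\int[dy]\,e^{\nu\sum u_iy_i}\,\Phi(y),\qquad [dy]=d^ky\,\delta\Big(\sum y_i\Big).$$
We associate with it the convolution
$$C(x)=\int[dy]\,\Phi(y)\int d^ku\,\omega(u)\,\delta\Big(x-\sum u_iy_i\Big).$$
Let $\mathsf S(x)$ be the sum of $(-\partial_x)^\ell C$ over the terms of $\mathcal S$. Let $\mathsf M$, $\mathsf A$ and $\mathsf T$ be the sums of $(-\partial_x)^{\ell-1}C$ over the terms of $\mathcal M$, $\mathcal A$ and $\mathcal T$. Comparison with Eq. (1) gives
$$\boxed{\;Q(x)=\frac{\mathsf M(x)-2x\,\mathsf S(x)}{8\pi^2m^2},\qquad \Delta Q(x)=-\frac{\mathsf A(x)}{4\pi^2m^2},\qquad \delta Q(x)=\frac{\mathsf T(x)}{4\pi^2m}.\;}\tag{13}$$

These formulas cover both signs of $x$, and hence quarks and antiquarks separately. The correlators have twist four in the first two cases and twist three in the last. Counting $gF$ as of order $\Lambda^2$, with $\Lambda$ a hadronic scale, the corrections are of relative order $\alpha_s(m)$ and $\Lambda^2/m^2$. As in any operator expansion, the statement holds moment by moment and need not be uniform at the endpoints in $x$.

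The $x$ dependence can be checked on a transversely polarized gluon of virtuality $k^2$. Only the two-field terms contribute. With $\bar x=1-x$, they give $Q$ and $\Delta Q$ equal to $\alpha_sk^2/(2\pi m^2)$ times $x\bar x(1-x\bar x)$ and $x^2\bar x$. These are the terms linear in $k^2$ of the light-cone wavefunction result
$$\frac{\alpha_s}{4\pi}\int d\kappa_\perp^2\,\frac{(x^2\pm\bar x^2)\kappa_\perp^2+m^2}{(\kappa_\perp^2+m^2-x\bar xk^2)^2}.\tag{14}$$

## 3 The momentum content and the quark/antiquark asymmetry

Charge conjugation sends each field $X$ to $-X^T$, and hence ${\rm tr}\,X_1\cdots X_k$ to $(-1)^k\,{\rm tr}\,X_k\cdots X_1$. The $C$-odd part of each expression above, denoted by a subscript minus, is therefore obtained as follows:

- The two-field terms are dropped.
- Each three-field trace is replaced by ${\rm str}\,X_1X_2X_3=\frac14d^{abc}X_1^aX_2^bX_3^c$.
- Each four-field trace is replaced by $\frac12{\rm tr}(X_1X_2X_3X_4-X_4X_3X_2X_1)$.

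Since charge conjugation also exchanges quarks and antiquarks,
$$Q(x)-\bar Q(x)=\frac{\mathsf M_-(x)-2x\,\mathsf S_-(x)}{4\pi^2m^2},\qquad
\Delta Q(x)-\Delta\bar Q(x)=-\frac{\mathsf A_-(x)}{2\pi^2m^2}.\tag{15}$$
Every $C$-odd term contains at least two powers of $\zeta$. The net heavy flavor, which is the term linear in $\zeta$, thus vanishes as it must.

Before evaluating the asymmetry we test the non-Abelian terms on the momentum fraction. Let a prime on a field denote $\zeta\cdot\nabla$, and put
$$O_1={\rm tr}\,f^\alpha f^\beta G_{\alpha\beta},\qquad O_2={\rm tr}\,j^2,\qquad O_3={\rm tr}\,f'\!\cdot\! J.$$
The Bianchi identity $G'_{\alpha\beta}=\nabla_\alpha f_\beta-\nabla_\beta f_\alpha$ and integration by parts give
$${\rm tr}\,\nabla^\alpha f^\beta\nabla_\beta f_\alpha\simeq O_2-2O_1,\qquad
{\rm tr}\,\nabla^\alpha f^\beta\nabla_\alpha f_\beta\simeq O_2-O_3-4O_1.$$
At order $\zeta^2$, Eqs. (8)–(10) then reduce to
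$$\mathcal S\simeq-\frac{O_1}{15}-\frac{O_2}{120}-\frac{O_3}{40},\qquad
\mathcal M\simeq-\frac{O_1}{3}-\frac{O_2}{6}+\frac{O_3}{6},$$
so that
$$\bar Q\hat\zeta(\zeta\cdot P)Q\simeq-\frac{O_1+2O_2-4O_3}{120\pi^2m^2}.\tag{16}$$
All three coefficients agree with the null projection of Eq. (48) of Franz, Polyakov and Goeke [11].

The lowest local operator that can show a momentum asymmetry is of order $\zeta^3$. The four-field terms do not reach this order. Define
$$\mathcal J={\rm str}\,f^\alpha f_\alpha\,j,\qquad \mathcal K={\rm str}\,f'^\alpha f^\beta G_{\alpha\beta}.$$
Symmetry of the trace gives ${\rm str}\,f^\alpha f^\beta G_{\alpha\beta}=0$ and ${\rm str}\,f^\alpha f^\beta s_{\alpha\beta}\simeq-\mathcal J/2$. The required integrals are
$$\int b_{12}=\tfrac1{12},\qquad \int b_{11}=\int\varepsilon_{12}u_1=\tfrac16,\qquad \int b_{13}b_{23}=\tfrac1{120},\qquad \int(u_1-u_2)b_{13}\dot b_{23}=-\tfrac1{360}.$$
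They yield
$$\mathcal S_-\simeq\Big(\frac1{72}-\frac1{120}\Big)\mathcal J+\frac{\mathcal K}{180}=\frac{\mathcal J+\mathcal K}{180},\qquad
\mathcal M_-\simeq\Big(\frac16-\frac1{12}\Big)\mathcal J+\frac{\mathcal K}{6}.\tag{17}$$
At this order $\nu\partial_\nu=3$, and $U$ contributes $(\zeta\cdot P)^2/2$. Hence
$$\bar Q\hat\zeta(\zeta\cdot P)^2Q\simeq\frac{3\mathcal J+8\mathcal K}{240\pi^2m^2}.\tag{18}$$
In conventional notation, with $F^{n\alpha}=n_\mu F^{\mu\alpha}$, this reads
$$\int_0^1dx\,x^2\,[Q-\bar Q]=\frac{g^3d^{abc}}{1920\pi^2m^2}\Big\langle 8\,(n\!\cdot\! D\,F^{n\alpha})^aF^{b\,n\beta}F^c_{\alpha\beta}
+3g\,F^{a\,n\alpha}F^{b\,n}{}_{\alpha}\sum_\psi\bar\psi\hat nt^c\psi\Big\rangle.\tag{19}$$

This operator is not a total derivative. To see this, take a static spherical potential energy $V(r)\,t$ along a fixed generator with ${\rm tr}\,t^3\ne0$, and set $\zeta^0=1$. Angular averaging and one integration by parts show that the space integrals of $\mathcal J$ and $\mathcal K$ are $\frac23$ and $\frac12$ times
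$${\rm tr}\,t^3\int d^3r\,(dV/dr)^2\,\partial_i\partial_iV .$$
This integral is nonzero for a smooth localized source whose density has one sign. Nor does color neutrality remove the operator: attaching its three fields to three different valence quarks gives $d^{abc}t_1^at_2^bt_3^c=10/9$.

The momentum asymmetry thus has the same power of $m$ and the same loop order as the intrinsic momentum fraction (16). It is not determined by the heavy-quark electromagnetic form factors, which have no one-loop term at order $1/m^2$ [11,12].

## 4 The helicity content and a sum rule for its asymmetry

At order $\zeta$, only the third line of Eq. (11) contributes. Since
$$\int(w_2\dot b_{12}-b_{12})=\int w_2\varepsilon_{12}=-\tfrac16,$$
its three terms give $(\frac16-\frac16-\frac16)\,{\rm tr}\,\tilde f\cdot J$. Therefore
$$\bar Q\hat\zeta\gamma_5Q\simeq\frac{{\rm tr}\,\tilde f\cdot J}{24\pi^2m^2},\tag{20}$$
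which is the known axial charge [10,11] written in our conventions.

The term of order $\zeta^2$ measures $\int_0^1dx\,x\,[\Delta Q-\Delta\bar Q]$. Only two $C$-odd terms of Eq. (11) have so few powers of $\zeta$. The $\tilde G\times G$ term vanishes because $\int w_3=0$. The other is
$$-\tfrac16\,{\rm str}\,f^\alpha G_{\alpha\mu}\tilde f^\mu .$$
Under a symmetric trace, $G_{\alpha\mu}\tilde G_\sigma{}^{\mu}=\frac14g_{\alpha\sigma}G_{\mu\nu}\tilde G^{\mu\nu}$. This term is therefore proportional to $\zeta\cdot f=0$. We obtain the sum rule
$$\int_0^1dx\,x\,\Delta Q(x)=\int_0^1dx\,x\,\Delta\bar Q(x)\qquad\text{at one loop and order }1/m^2,\tag{21}$$
for any light hadron and without knowledge of its wavefunction.

No purely gluonic operator can violate Eq. (21) at order $1/m^2$, at any number of loops. Such an operator would have dimension six and lie in the Lorentz representation $(1,1)$. Two-field operators are $C$-even, so it would be of the form $d^{abc}F^aF^bF^c$. Now $F$ lies in $(1,0)\oplus(0,1)$, whose symmetric cube is
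$$(3,0)\oplus(1,0)\oplus(2,1)\oplus(0,1)\ \oplus\ \text{conjugates}.$$
This does not contain $(1,1)$. A violation at order $1/m^2$ thus requires a light-quark operator with a coefficient of at least two loops.

The asymmetry does not vanish point by point in $x$. For a field of fixed color direction that varies only along the light ray, the four three-field terms of Eq. (11) give, at order $\zeta^4$,
$$\Big(\tfrac1{72}-\tfrac1{180}+0+\tfrac1{72}\Big)\,{\rm str}\,j\,f'\!\cdot\!\tilde f=\tfrac1{45}\,{\rm str}\,j\,f'\!\cdot\!\tilde f .$$
The $x^3$ moment is therefore allowed. By Eq. (21), a nonzero $\Delta Q-\Delta\bar Q$ must change sign.

In the pseudoscalar meson-baryon state of Ref. [6], the antiquark is unpolarized and the heavy quark has polarization $-1/3$. If this polarization is taken uniform in $x$, the two sides of Eq. (21) differ by one third of the intrinsic quark's momentum fraction. That pattern cannot be the leading heavy-mass limit of QCD. The same conclusion holds for any model in which $\Delta\bar Q=0$ and $\Delta Q$ is nonzero and of one sign.

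## 5 The transversity asymmetry in the heavy sea

Heavy-quark transversity has no extrinsic part at any order of perturbation theory. A spin-$\frac12$ target has no gluon transversity, and light-quark chirality forbids a twist-two matching onto the light-quark one. The $1/m$ term of Eq. (13) is therefore the leading term of the whole distribution.

Its $C$-odd part comes from the first term of Eq. (9) alone:
$$\mathcal T_-=b_{12}\,{\rm str}\,(f_1\!\cdot\! f_2)(e\cdot\tilde f_3).$$
With $\tilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$, we have $f^\mu=i\nu gF^{n\mu}$ and $\tilde f^\mu=-\nu g\tilde F^{n\mu}$. Define $\Omega$ by
$$g^3d^{abc}e_\mu\big\langle F^{a\,n\alpha}(\lambda_1n)\,F^{b\,n}{}_\alpha(\lambda_2n)\,\tilde F^{c\,n\mu}(\lambda_3n)\big\rangle
=2M_N\int[dy]\,e^{-i\sum\lambda_iy_i}\,\Omega(y),\tag{22}$$
with Wilson lines understood. Only transverse field components appear. Thus $\Omega$ is a contraction of the $C$-odd twist-three gluon correlator that enters single-spin asymmetries in open-charm production [15].

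The parameter integrals can be done in closed form. For any functions $h_1$ and $h_2$, two integrations by parts give
$$\int b_{12}\,\dot h_1(u_1)\,\dot h_2(u_2)=\int h_1h_2-\int h_1\int h_2 .$$
Putting $\phi(y)=\int_0^1du\,e^{\nu uy}$ and using $y_1+y_2=-y_3$, we find
$$\nu^2\int d^3u\;b_{12}\,e^{\nu\sum u_iy_i}=\frac{\phi(-y_3)-\phi(y_1)\phi(y_2)}{y_1y_2}\,\phi(y_3).\tag{23}$$
The function $\phi(y)$ is the transform of the uniform probability density $\rho_y(x)$ on the interval between $0$ and $y$. Products become convolutions, and Eq. (12) gives
$$\boxed{\;\delta Q(x)-\delta\bar Q(x)=\frac{M_N}{8\pi^2m}\int[dy]\;\Omega(y)\;
\frac{(\rho_{y_3}*\rho_{-y_3})(x)-(\rho_{y_1}*\rho_{y_2}*\rho_{y_3})(x)}{y_1y_2}.\;}\tag{24}$$
The left side of Eq. (23) shows that there is no pole at $y_1y_2=0$.

Both convolutions in Eq. (24) are even in $x$ and normalized to one. The tensor charge therefore vanishes at this order, in agreement with Refs. [11,12]. This explains why the effect is invisible in the local tensor current. The variances of the two convolutions differ by $y_1y_2/6$, so the next moment is
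$$\int_0^1dx\,x^2\,[\delta Q-\delta\bar Q]=\frac{g^3d^{abc}e_\mu}{192\pi^2m}\big\langle F^{a\,n\alpha}F^{b\,n}{}_\alpha\tilde F^{c\,n\mu}\big\rangle.\tag{25}$$
Local three-gluon operators of this type have been studied in the instanton vacuum in connection with $\eta_c$ photoproduction [16].

A model that adds an intrinsic Fock probability of order $1/m^2$ obeys $|\delta Q|\le Q$ within that component, so it cannot produce a term of order $1/m$. In QCD the inequality constrains only the sum of the extrinsic and intrinsic parts, and such a term is allowed.

## 6 Summary

We have expressed the intrinsic distributions of heavy quarks and antiquarks through light-parton correlators, with explicit one-loop coefficients for all $x$. The previously known axial charge and momentum fraction are two moments of these formulas. The momentum asymmetry is of the same order as the intrinsic sea. The helicity asymmetry obeys the sum rule (21), which excludes the simplest meson-baryon spin pattern as the leading heavy-mass limit. The transversity asymmetry is suppressed by only one power of the mass and is fixed by the three-gluon correlator through Eq. (24).

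We have not calculated the nucleon correlators, so the signs and sizes of the asymmetries remain to be determined. Equations (19) and (25) reduce two of their moments to local matrix elements. The expansion does not apply to strange quarks, and its corrections may be appreciable for charm.
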